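\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
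\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\title[Coverings of abelian varieties]{A Barth--Lefschetz theorem for coverings of abelian varieties in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Barth--Lefschetz theorem for finite coverings of abelian varieties in positive characteristic. It applies to all normal coverings, however singular or wildly ramified, and to all finite coefficients, including $p$-torsion. We also show that Debarre's ampleness theorem, from which the complex case is deduced, is false in every positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Coverings of abelian varieties.}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $k$. A \emph{covering} of $A$ is a finite surjective morphism $\pi:X\to A$ from a normal variety. By theorems of Lazarsfeld \cite{Laz80} and Debarre \cite{Deb06}, a smooth covering of small degree of a simple complex abelian variety has the same rational cohomology as $A$ in low degrees. The proof rests on the generic vanishing theorem of Green and Lazarsfeld, which fails in positive characteristic \cite{HK15,Fil18}, and to our knowledge no analogue in characteristic $p$ has appeared. We prove one here, for every abelian variety and every covering.

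Two numbers enter the statement. The first is the \emph{separable degree} $d$ of $\pi$, that is, the number of points in a general fiber. The second is the \emph{defect} $\delta$ of $\pi$. This is the largest dimension of an abelian variety $B$ that admits a finite morphism $B\to A$, not necessarily a homomorphism, for which $X\times_AB$ is disconnected. We put $\delta=0$ if there is no such $B$.

\begin{thm}\label{t-main}
Let $\pi:X\to A$ be a covering of a $g$-dimensional abelian variety over an algebraically closed field of characteristic $p>0$, of separable degree $d$ and defect $\delta$. Let $\sL$ be a locally constant \'etale sheaf of finite abelian groups on $A$.
\begin{enumerate}
\item The map $H^i(A,\sL)\to H^i(X,\pi^*\sL)$ is bijective for $i\leq g-\delta-d+1$ and injective for $i=g-\delta-d+2$.
\item For $1\leq c\leq d-1$, let $A_c\subset A$ be the closed set of points with at most $d-c$ preimages. The map $H^i(A,\sL)\to H^i(A_c,\sL)$ is bijective for $i<g-\delta-c$ and injective for $i=g-\delta-c$.
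\end{enumerate}
\end{thm}

Note that $\pi$ need not be flat, separable or tamely ramified, and that $\sL$ may have $p$-torsion. For simple abelian varieties we obtain the following.

\begin{cor}\label{c-simple}
In the situation of \eqref{t-main}, suppose that $A$ is simple and that $\pi$ does not factor through a nontrivial \'etale isogeny onto $A$. Then $\delta=0$, and:
\begin{enumerate}
\item $H^i(A,\bZ/n)\cong H^i(X,\bZ/n)$ for all $n\geq1$ and $i\leq g-d+1$;
\item the Frobenius stable parts of $H^i(A,\sO_A)$ and $H^i(X,\sO_X)$ agree for $i\leq g-d+1$;
\item if $d\leq g$, then $\pi$ induces an isomorphism of \'etale fundamental groups;
\item if $d\leq g-1$ and $X$ is smooth, then $X$ and $A$ have the same Picard number.
\end{enumerate}
\end{cor}

\subsection{Barth--Lefschetz theorems over the complex numbers.}
Suppose that $\pi:X\to Z$ is a finite surjective morphism of smooth projective varieties. Then
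$$E_\pi:=(\pi_*\sO_X/\sO_Z)^\vee$$
is a vector bundle of rank $\deg\pi-1$, whose total space contains $X$. Lazarsfeld used this embedding to transfer Barth's theorem from subvarieties to coverings.

\begin{thm}\cite{Laz80}\label{t-laz}
If $k=\bC$ and $E_\pi$ is ample, then $H^i(Z,\bC)\to H^i(X,\bC)$ is bijective for $i\leq \dim Z-\deg\pi+1$.
\end{thm}

He also showed that $E_\pi$ is ample when $Z$ is a projective space, and in that case he obtained the corresponding statement for homotopy groups \cite{Laz84}. For abelian varieties ampleness was established by Debarre.

\begin{thm}\cite{Deb06}\label{t-deb}
If $Z$ is a simple complex abelian variety and $\pi$ does not factor through a nontrivial isogeny onto $Z$, then $E_\pi$ is ample.
\end{thm}

Together these two theorems give the range of degrees in point (1) of \eqref{c-simple}, for smooth complex $X$ and complex coefficients. The nonemptiness of higher ramification loci and the fundamental groups of coverings of small degree had been treated earlier by means of connectedness theorems, in \cite{GL80} for projective spaces and in \cite{Deb95} for abelian varieties. Point (2) of \eqref{t-main} is a cohomological refinement of the first type of result, and point (3) of \eqref{c-simple} is of the second type.

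\subsection{Coverings in positive characteristic.}
In characteristic $p$, Barth type theorems for subvarieties of projective space and for zero loci of sections of ample bundles are proved in \cite{AB25}. The positivity of bundles such as $E_\pi$ is studied in \cite{CP21,CO26}. However, \eqref{t-main} cannot be reached by way of \eqref{t-deb}.

\begin{thm}\label{t-counter}
Let $A$ be an abelian variety of dimension $g\geq2$ and positive $p$-rank over an algebraically closed field of characteristic $p>0$. Then there is a separable covering $\pi:X\to A$, with $X$ smooth, which does not factor through a nontrivial isogeny onto $A$ and for which $E_\pi$ is not ample.
\end{thm}

Simple ordinary abelian varieties exist in all dimensions and all positive characteristics \cite{HZ02}, so \eqref{t-deb} fails for every $p$ and every $g\geq 2$.

Our substitute for ampleness comes from Cartier modules, that is, coherent sheaves $M$ with a homomorphism $\theta:F_*M\to M$, where $F$ is the absolute Frobenius. Hacon and Patakfalvi proved that on an abelian variety these satisfy generic vanishing up to nilpotence \cite{HP16}. From their theorem we derive the following analogue of the global generation results of \cite{CJ18,LPS20}.

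\begin{thm}\label{t-gen}
Let $(M,\theta)$ be a Cartier module on $A$ with $\theta$ surjective. Then $[n]^*M$ is globally generated for some $n\geq1$.
\end{thm}

A Cartier module determines a system of Artin--Schreier equations. Its solutions form an \'etale $A$-scheme $\Sol(M)$, see \eqref{d-sol}, which is in general neither finite over $A$ nor affine. We show that its failure to be affine is entirely accounted for by abelian varieties.

\begin{thm}\label{t-sol}
Let $M$ be a Cartier module on $A$.
\begin{enumerate}
\item $\Sol(M)$ admits a proper morphism to an affine space.
\item Every complete subvariety of $\Sol(M)$ lies in the image of a finite morphism $B\to\Sol(M)$ from an abelian variety.
\end{enumerate}
\end{thm}

For $M=(\pi_*\sO_X)^\vee$, a point of $\Sol(M)$ is an $\bF_p$-valued function on a fiber of $\pi$. Consider the schemes that parametrize partitions of the fibers of $\pi$ into $r\geq2$ nonempty parts. They are \'etale over $A$, hence smooth whatever the singularities of $X$. By \eqref{t-sol} they are proper over an affine space, with fibers of dimension at most $\delta$. Their compactly supported cohomology therefore vanishes below degree $g-\delta$, and \eqref{t-main} follows by descending induction on $r$.

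\subsection{Organization.}
Section \ref{s-prelim} collects what we need on Cartier modules \eqref{ss-cartier}, the Fourier--Mukai transform \eqref{ss-fm} and schemes that are proper over affine space \eqref{ss-semi}. In Section \ref{s-cartier} we prove \eqref{t-gen} and \eqref{t-sol}. In Section \ref{s-geom} we construct the schemes of partitions \eqref{ss-part}, and then prove \eqref{t-main}, \eqref{c-simple} and \eqref{t-counter}, in this order.

\section{Preliminaries}\label{s-prelim}

From now on $k$ is algebraically closed of characteristic $p>0$, and $A$ is an abelian variety of dimension $g$ over $k$ with dual $\hat A$. Varieties are integral. Cohomology with finite coefficients is \'etale cohomology. We use the standard fact that $1-\varphi$ is surjective for every $p$-linear endomorphism $\varphi$ of a finite dimensional vector space over an algebraically closed field \cite[\S 14]{Mum70}.

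\subsection{Cartier modules}\label{ss-cartier}
The Frobenius of $A$ is finite and flat, and $\omega_A\cong\sO_A$. So by duality for finite morphisms $F^*$ is right adjoint to $F_*$, and we fix such an adjunction. A Cartier structure $\theta:F_*M\to M$ is then the same thing as a homomorphism
$$\gamma:M\to F^*M .$$
The iterate $\theta^e:F^e_*M\to M$ corresponds to the iterate $\gamma^e:M\to F^{e*}M$. More generally, for any $\lambda:M\to\sG$,
\begin{equation}\label{e-adj}
\lambda\circ\theta^e\quad\text{corresponds to}\quad F^{e*}\lambda\circ\gamma^e .
\end{equation}
The pair $(M,\gamma)$ can be pulled back along any morphism. In particular it induces a Cartier module on any abelian variety mapping to $A$.

The image of $\theta^e$ is independent of $e\gg0$ \cite[Lemma 13.1]{Gab04}. We denote it by $M^s$. It is a Cartier module with surjective structure map. Applying \eqref{e-adj} to $M\to M/M^s$ and using the flatness of $F$, we get
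\begin{equation}\label{e-stable}
\gamma^e(M)\subset F^{e*}M^s\qquad\text{for }e\gg0.
\end{equation}

\begin{defn}
A vector bundle $U$ on $A$ is \emph{essentially finite} if $[n]^*U$ is trivial for some $n\geq1$.
\end{defn}

Torsion line bundles are essentially finite, and so are Frobenius pullbacks of essentially finite bundles. The class is closed under extensions, because $[p]^*$ is zero on $H^1(A,\sO_A)$.

\subsection{The Fourier--Mukai transform and generic vanishing}\label{ss-fm}
Write $P_y$ for the line bundle on $A$ corresponding to $y\in\hat A$. Let $\FM$ be the composition of $R\mathcal{H}om(-,\sO_A[g])$ with Mukai's functor. It is a contravariant equivalence from $D^b_{\rm coh}(A)$ to $D^b_{\rm coh}(\hat A)$, with the following properties (\cite{Muk81}; see also \cite[\S 2.2]{Bau25}).

\begin{thm}\label{t-fm}
\begin{enumerate}
\item If $\sG$ is a coherent sheaf, then $\FM(\sG)$ lies in degrees $[-g,0]$, and the support of $\sH^0\FM(\sG)$ is $\{y\mid H^0(A,\sG\otimes P_y^\vee)\neq0\}$.
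\item $\FM(k(a))$ is a line bundle for each closed point $a\in A$, and $\FM(P_y)=k(y)$.
\item $\FM\circ F_*\cong V^*\circ\FM$, where $V:\hat A\to\hat A$ is the absolute Verschiebung, a finite flat morphism of schemes with $V\circ F=[p]$.
\end{enumerate}
\end{thm}

By (2) and induction on the length, a sheaf of finite length supported at torsion points of $\hat A$ is the transform of an essentially finite bundle. Note also that $V$ and $[p]$ agree on the underlying topological space.

\begin{notation}\label{n-lambda}
For a Cartier module $M$ on $A$ put $\Lambda_e=\FM(F^e_*M)$ and $N_e=\sH^0(\Lambda_e)$. The maps $F^e_*\theta$ turn both into direct systems, and there are natural morphisms $\Lambda_e\to N_e$.
\end{notation}

\begin{thm}\cite[Corollary 3.1.4]{HP16}\label{t-hp}
For every Cartier module on $A$ and every $i<0$, we have $\varinjlim\sH^i(\Lambda_e)=0$.
\end{thm}

We will use it in the following form.

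\begin{cor}\label{c-factor}
For every $e$ there is an $e'>e$ such that $\Lambda_e\to\Lambda_{e'}$ factors through $\Lambda_e\to N_e$.
\end{cor}
\begin{proof}
Put $K_e=\tau_{\leq-1}\Lambda_e$. It suffices to find $e'$ such that $K_e\to K_{e'}$ is zero. By \eqref{t-hp} and coherence, there are $e=e_0<e_1<\dots<e_g$ such that each $K_{e_{j-1}}\to K_{e_j}$ is zero on cohomology sheaves. Then $\tau_{\leq-j}K_{e_{j-1}}\to\tau_{\leq -j}K_{e_j}$ factors through $\tau_{\leq-j-1}K_{e_j}$. Hence $K_e\to K_{e_g}$ factors through $\tau_{\leq-g-1}K_{e_g}=0$.
\end{proof}

\begin{lem}\label{l-torsion}
Let $W\subset\hat A$ be a closed subvariety with $[p^a]W=[p^{a+b}]W$ for some $a\geq0$ and $b\geq1$. Then $W$ contains a torsion point.
\end{lem}
\begin{proof}
By \cite[Theorem 5.1]{Fak03}, a dominant endomorphism $f$ of a projective variety over an algebraically closed field has dense periodic points, provided that $f^*L\otimes L^{-1}$ is ample for some line bundle $L$. Apply this to $[p^b]$ acting on $[p^a]W$, with $L$ the restriction of a symmetric ample line bundle. A periodic point is torsion, and so are its preimages in $W$.
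\end{proof}

\subsection{Semi-affine schemes}\label{ss-semi}
A separated $k$-scheme of finite type is \emph{semi-affine} if it has a proper morphism to some $\bA^N$. Products and closed subschemes of semi-affine schemes are semi-affine.

\begin{lem}\label{l-descent}
Let $q:T'\to T$ be a finite locally free morphism of constant positive degree between separated $k$-schemes of finite type. If $T'$ is semi-affine, then so is $T$.
\end{lem}
\begin{proof}
Let $f=(f_1,\dots,f_N):T'\to\bA^N$ be proper. The coefficients of the characteristic polynomials of the $f_j$ over $T$ define a morphism $c:T\to\bA^{N'}$. The morphism $(f,c\circ q)$ is proper. By the Cayley--Hamilton theorem it lands in a closed subscheme of $\bA^N\times\bA^{N'}$ that is finite over $\bA^{N'}$. So $c\circ q$ is proper, and since $q$ is surjective, $c$ is proper.
\end{proof}

The next statement is a well known variant of Artin's vanishing theorem. We include a proof, mainly for the sake of the case $\ell=p$.

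\begin{prop}\label{p-artin}
Let $T$ be a smooth quasi-projective $k$-scheme of pure dimension $g$, and let $h:T\to\bA^N$ be proper with fibers of dimension at most $\delta$. Let $\ell$ be any prime and $\sW$ a locally constant sheaf of finite dimensional $\bF_\ell$-vector spaces on $T$. Then $H^i_c(T,\sW)=0$ for $i<g-\delta$.
\end{prop}
\begin{proof}
Suppose first that $\ell\neq p$. The sheaf $R^bh_*\sW^\vee$ is supported where the fibers of $h$ have dimension at least $b/2$. This closed set has dimension at most $g-b/2$, and is empty for $b>2\delta$. By Artin's theorem, $H^a(\bA^N,R^bh_*\sW^\vee)=0$ for $a>g-b/2$. Hence $H^j(T,\sW^\vee)=0$ for $j>g+\delta$, and Poincar\'e duality gives the result.

Now let $\ell=p$. Choose a dense open immersion $j:T\to\bar T$ into a reduced projective scheme on which $h$ extends to a morphism to $\bP^N$. As $h$ is proper, $T$ is the complement of the pullback $H$ of the hyperplane at infinity. The vector bundle $\sV=\sW\otimes_{\bF_p}\sO_T$ has a $p$-linear endomorphism $\varphi$ whose sheaf of fixed sections is $\sW$.

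Extend $\sV$ to a coherent sheaf $\sE\subset j_*\sV$. Then $\varphi(\sE)\subset\sE(cH)$ for some $c$. Replacing $\sE$ by $\sE(-mH)$ with $(p-1)m>c$, we arrange that $\varphi(\sE)\subset\sE(-H)$, and hence $\varphi^e(\sE)\subset\sE(-eH)$ for all $e$. The sequence of \'etale sheaves
$$0\to j_!\sW\to\sE\xrightarrow{1-\varphi}\sE\to0$$
is then exact. Indeed, a fixed section at a point of $H$ is zero by Krull's intersection theorem. For surjectivity, write $\sE$ locally as a quotient of a free module and lift $\varphi$ to it. There an equation $x-\varphi(x)=b$ defines an \'etale scheme, which has a point over every geometric point of the base.

By Grothendieck--Serre duality,
$$\varinjlim_e H^i(\bar T,\sE(-eH))^\vee\cong H^{g-i}(T,\sV^\vee\otimes\omega_T)=H^0(\bA^N,R^{g-i}h_*(\sV^\vee\otimes\omega_T)),$$
and this is zero for $i<g-\delta$. For such $i$, the map $H^i(\bar T,\sE(-eH))\to H^i(\bar T,\sE)$ is therefore zero when $e\gg0$. Thus $\varphi$ is nilpotent and $1-\varphi$ is bijective on $H^i(\bar T,\sE)$. The long exact sequence finishes the proof.
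\end{proof}

\section{Cartier modules on abelian varieties}\label{s-cartier}

\subsection{Proof of Theorem \ref{t-gen}.}\label{ss-gen}
We test generation at a point by restricting the Fourier--Mukai transform to a subscheme of $\hat A$, as in \cite{Par24}. To place that subscheme at a torsion point we use invariance under $[p]$, in the manner of \cite[\S 3.3]{HP16}.

\begin{proof}[Proof of \eqref{t-gen}]
Let $M'\subset M$ be the sum of the images of all homomorphisms from essentially finite bundles. As $M$ is coherent, $M'$ is a quotient of a single such bundle, so it suffices to show that $M'=M$. If not, there is a nonzero $\lambda:M\to k(a)$ that vanishes on $M'$. It induces a morphism $L:=\FM(k(a))\to\Lambda_0$ from a line bundle. Let $\bar N_e$ be the image of $N_e$ in $\varinjlim N_e$.

\noindent{\bf Step 1.} \emph{The composition $s:L\to\bar N_0$ is nonzero.}

Since $\theta$ is surjective, $\lambda\circ\theta^e\neq0$ for all $e$. So $L\to\Lambda_e$ is nonzero for all $e$. By \eqref{c-factor}, $L\to N_e$ is nonzero for all $e$. The kernels of these maps stabilize, and hence $s\neq0$.

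\noindent{\bf Step 2.} \emph{The germ of $s$ at some torsion point $y$ is nonzero.}

By \eqref{t-fm}, the direct system $(\Lambda_{e+1})$ is the pullback of $(\Lambda_e)$ by the flat morphism $V$. Hence
$$\bar N_0\subset\bar N_1\cong V^*\bar N_0.$$
By flatness again, $V$ sends associated points of $V^*\bar N_0$ to associated points of $\bar N_0$. Thus $[p]$ maps the finite set of associated points of $\bar N_0$ to itself. Let $W$ be an irreducible component of the support of the image of $s$. Its generic point is one of these associated points, so \eqref{l-torsion} applies to $W$.

\noindent{\bf Step 3.} \emph{Conclusion.}

By Krull's theorem, $s$ stays nonzero in $T=\bar N_0/\mathfrak m_y^j\bar N_0$ for large $j$. So the composition $L\to\Lambda_0\to T$ is nonzero. We have $T=\FM(U)$ with $U$ essentially finite, and inverting $\FM$ gives a homomorphism $U\to M$ whose composition with $\lambda$ is nonzero. This contradicts $\lambda(M')=0$.
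\end{proof}

\subsection{The scheme of solutions (proof of Theorem \ref{t-sol}).}\label{ss-sol}
Let $M$ be a Cartier module on $A$. For an $A$-scheme $T$, write $M_T$ for the pullback of $M$. The group $\Hom(M_T,\sO_T)$ has the $p$-linear endomorphism
$$\varphi(\lambda)=F_T^*\lambda\circ\gamma_T .$$
Explicitly, if $m$ is a local section of $M$ and $\gamma^e(m)=\sum u_j\otimes m_j$, then
\begin{equation}\label{e-phi}
\varphi^e(\lambda)(m)=\sum u_j\,\lambda(m_j)^{p^e}.
\end{equation}

\begin{defn}\label{d-sol}
$\Sol(M)$ is the closed subscheme of $\Spec_A\Sym M$ whose $T$-points are the $\lambda\in\Hom(M_T,\sO_T)$ with $\varphi(\lambda)=\lambda$.
\end{defn}

This is the degree zero part of the solution functor of \cite{EK04}, applied to the unit $F$-module generated by $\gamma$. Its formation commutes with pullback of $(M,\gamma)$.

\begin{lem}\label{l-etale}
The morphism $\Sol(M)\to A$ is affine and \'etale.
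\end{lem}
\begin{proof}
It is affine and of finite type by definition. Let $T_0\subset T$ be a square zero thickening of $A$-schemes. The Frobenius of $T$ factors through a morphism $f:T\to T_0$, and $\varphi(\lambda)=f^*(\lambda|_{T_0})\circ\gamma_T$. So a fixed point $\lambda_0$ over $T_0$ has exactly one fixed lift, namely $f^*\lambda_0\circ\gamma_T$.
\end{proof}

\begin{proof}[Proof of point $(1)$ of \eqref{t-sol}]
By \eqref{e-stable} and \eqref{e-phi}, the $\sO_A$-algebra of functions on $\Sol(M)$ is generated by the image of $M^s$. By \eqref{t-gen}, there is an $n$ such that $[n]^*M^s$ is generated by finitely many sections, say $N$. Then $\Sol(M)\times_{A,[n]}A$ is a closed subscheme of $A\times\bA^N$, so it is semi-affine. Now apply \eqref{l-descent}.
\end{proof}

For point (2) we need a second consequence of generic vanishing.

\begin{lem}\label{l-through}
Let $\sG$ be a coherent sheaf on $A$ such that $H^0(A,\sG\otimes P)\neq0$ for only finitely many $P\in\Pic^0(A)$, all of them torsion. Then for every $\lambda:M\to\sG$ there is an $e$ such that $F^{e*}\lambda\circ\gamma^e$ factors through an essentially finite bundle.
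\end{lem}
\begin{proof}
By \eqref{t-fm}, $\sH^0\FM(\sG)=\FM(U)$ for an essentially finite bundle $U$. Using \eqref{c-factor}, choose $e$ such that $\Lambda_0\to\Lambda_e$ factors through $N_0$. Since $\FM(\sG)$ lies in degrees $\leq0$, the composition $\FM(\sG)\to\Lambda_0\to N_0$ factors through $\FM(U)$. Therefore $\lambda\circ\theta^e$ factors through $U$. By \eqref{e-adj}, $F^{e*}\lambda\circ\gamma^e$ factors through $F^{e*}U$.
\end{proof}

\begin{proof}[Proof of point $(2)$ of \eqref{t-sol}]
Let $W\subset\Sol(M)$ be a complete subvariety and $\nu:W\to A$ the induced finite morphism. Pull $(M,\gamma)$ back to the smallest translate of an abelian subvariety containing $\nu(W)$. In this way we may assume that this translate is $A$.

\noindent{\bf Step 1.} \emph{The sheaf $\nu_*\sO_W$ satisfies the hypothesis of \eqref{l-through}.}

A numerically trivial line bundle on $W$ with a nonzero section is trivial. So the $P$ in question form a closed subgroup of $\hat A$. Let $K$ be its reduced identity component. By the seesaw theorem, the pullback of the Poincar\'e bundle to $W\times K$ comes from $K$. This means that the surjection $A\to\hat K$ is constant on $\nu(W)$. Hence $K=0$ and the subgroup is finite.

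\noindent{\bf Step 2.} \emph{The tautological map $M_W\to\sO_W$ extends over an isogeny.}

Let $\lambda:M\to\nu_*\sO_W$ be its adjoint. Since it is a fixed point of $\varphi$, for each $e$ the map $\lambda$ is the composition of $F^{e*}\lambda\circ\gamma^e$ with
$$F^{e*}\nu_*\sO_W\to\nu_*\sO_W,\qquad u\otimes f\mapsto uf^{p^e}.$$
By \eqref{l-through}, $\lambda$ factors through an essentially finite bundle $U$. Let $B\to A$ be an isogeny that trivializes $U$. Let $W'$ be a reduced irreducible component of $W\times_AB$ that maps onto $W$, and let $\lambda':M_{W'}\to\sO_{W'}$ be the pullback of the tautological map. It factors as $M_{W'}\to U_{W'}\to\sO_{W'}$. The second map has constant coefficients in the trivialization of $U_B$, because $W'$ is a complete variety. Hence $\lambda'$ is in the image of the restriction map
$$\rho:\Hom(M_B,\sO_B)\to\Hom(M_{W'},\sO_{W'}).$$

\noindent{\bf Step 3.} \emph{The extension can be chosen fixed by $\varphi$.}

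The map $\rho$ is $k$-linear and commutes with $\varphi$. If $\rho(\mu)=\lambda'$, then $(1-\varphi)\mu\in\ker\rho$. Since $1-\varphi$ is surjective on the finite dimensional space $\ker\rho$, we may change $\mu$ by an element of $\ker\rho$ so that $\varphi(\mu)=\mu$. Then $\mu$ is an $A$-morphism $B\to\Sol(M)$. It is finite, and its image contains $W$.
\end{proof}

\section{Geometric consequences}\label{s-geom}

\subsection{Partitions of the fibers}\label{ss-part}
Let $\pi:X\to A$ be a covering of separable degree $d$ and defect $\delta$. Since $X$ is normal, $\sB=\pi_*\sO_X$ is reflexive. Put $M=\sB^\vee$. As $F$ is flat, the dual of
$$F^*\sB\to\sB,\qquad u\otimes b\mapsto ub^p,$$
is a homomorphism $\gamma:M\to F^*M$. Let $S=\Sol(M)$.

\begin{lem}\label{l-rep}
For every $A$-scheme $T$, functorially in $T$, we have $S(T)=H^0(X\times_AT,\bF_p)$.
\end{lem}
\begin{proof}
If $T$ is \'etale over $A$, reflexivity gives $\Hom(M_T,\sO_T)=H^0(X\times_AT,\sO)$, and $\varphi$ becomes $b\mapsto b^p$. So the \'etale $A$-scheme $S$ represents $\pi_*\bF_p$ on the small \'etale site. For general $T$, the scheme $S\times_AT$ then represents the pullback of $\pi_*\bF_p$, and we apply base change for the finite morphism $\pi$.
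\end{proof}

Thus $S$ is a ring scheme over $A$, and its fiber over a geometric point $a$ is the ring of functions $\pi^{-1}(a)\to\bF_p$. Because $S\to A$ is \'etale and separated, the locus where two sections agree is open and closed. In particular the complement $S^\circ\subset S$ of the $p$ constant sections is open and closed.

\begin{lem}\label{l-complete}
Every complete subvariety $W\subset S^\circ$ has dimension at most $\delta$.
\end{lem}
\begin{proof}
By \eqref{t-sol}, $W$ lies in the image of a finite morphism $B\to S$ from an abelian variety. This image is connected, so it lies in $S^\circ$. By \eqref{l-rep}, $X\times_AB$ carries a locally constant function that is not constant, so it is disconnected. The morphism $B\to A$ is proper and quasi-finite, hence finite. Therefore $\dim W\leq\dim B\leq\delta$.
\end{proof}

For $r\geq1$, let $I_r$ be the open and closed subscheme of the $r$-th fiber power of $S$ over $A$ that consists of the tuples $(e_1,\dots,e_r)$ of nonzero orthogonal idempotents with sum $1$. The morphism $f_r:I_r\to A$ is affine and \'etale. Writing $\underline r=\{1,\dots,r\}$, its fiber over a geometric point $a$ is the set of surjections
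$$f_r^{-1}(a)=\Surj(\pi^{-1}(a),\underline r).$$
The image of $f_r$ is the set $U_r$ of points with at least $r$ geometric preimages. So $U_r$ is open, and it is empty for $r>d$.

A surjection $\underline r\to\underline s$ induces an $A$-morphism $I_r\to I_s$. In particular the symmetric group $\Sigma_r$ acts on $I_r$, and the action is free. The quotient $J_r=I_r/\Sigma_r$ is affine and \'etale over $A$, hence smooth and quasi-projective.

\begin{prop}\label{p-J}
Let $2\leq r\leq d$, let $\ell$ be any prime, and let $\sW$ be a locally constant sheaf of finite dimensional $\bF_\ell$-vector spaces on $J_r$. Then $H^i_c(J_r,\sW)=0$ for $i<g-\delta$.
\end{prop}
\begin{proof}
By \eqref{t-sol}, $S$ is semi-affine. Hence so is the closed subscheme $I_r$ of $S\times_k\dots\times_kS$, and so is $J_r$ by \eqref{l-descent}. Since $r\geq2$, the first idempotent defines a quasi-finite morphism $I_r\to S^\circ$. By \eqref{l-complete}, complete subvarieties of $I_r$, and therefore of $J_r$, have dimension at most $\delta$. Thus \eqref{p-artin} applies.
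\end{proof}

\subsection{Proof of Theorem \ref{t-main}}\label{ss-main}
Fix a prime $\ell$, possibly equal to $p$. A \emph{coefficient system} is a contravariant functor $\Phi$ from the category of nonempty sets with at most $d$ elements and surjective maps to finite dimensional $\bF_\ell$-vector spaces. Coefficient systems form an abelian category. To each of them we attach the \'etale sheaf $\tilde\Phi$ on $A$ defined as the cokernel of
$$\bigoplus_{\sigma:\underline r\twoheadrightarrow\underline s}f_{r!}\bF_\ell\otimes\Phi(\underline s)\longrightarrow\bigoplus_r f_{r!}\bF_\ell\otimes\Phi(\underline r),\qquad u\otimes x\mapsto u\otimes\sigma^*x-\sigma u\otimes x,$$
where $1\leq s\leq r\leq d$.

The stalk of $f_{r!}\bF_\ell$ at a geometric point $a$ has basis $\Surj(\pi^{-1}(a),\underline r)$, and $u\otimes x\mapsto u^*x$ induces an isomorphism
\begin{equation}\label{e-stalk}
\tilde\Phi_a\cong\Phi(\pi^{-1}(a)).
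\end{equation}
Indeed, if $v:\pi^{-1}(a)\to\underline m$ is a bijection, the inverse is $x\mapsto v\otimes(v^{-1})^*x$. It follows that $\Phi\mapsto\tilde\Phi$ is exact.

\begin{ex}\label{x-systems}
A morphism from $\tilde\Phi$ to a sheaf $\sG$ of $\bF_\ell$-vector spaces is a family of linear maps $\Phi(\underline r)\to\sG(I_r)$ compatible with all surjections. With \eqref{e-stalk} this identifies the following sheaves.
\begin{enumerate}
\item The constant system $\bF_\ell$ gives the constant sheaf $\bF_\ell$.
\item The system $R\mapsto\bF_\ell^R$ gives $\pi_*\bF_\ell$. The isomorphism sends a function on $\underline r$ to its composition with the tautological locally constant map $X\times_AI_r\to\underline r$. Hence $R\mapsto\bF_\ell^R/\bF_\ell$ gives $\pi_*\bF_\ell/\bF_\ell$.
\item The subsystem of $\bF_\ell$ that equals $\bF_\ell$ on sets with at least $r$ elements, and zero on the others, gives $j_{r!}\bF_\ell$. Here $j_r:U_r\to A$ is the inclusion.
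\end{enumerate}
\end{ex}

\begin{prop}\label{p-induction}
Let $2\leq r\leq d+1$, and let $\Phi$ be a coefficient system that vanishes on sets with fewer than $r$ elements. Then for every locally constant sheaf $\sL$ of finite dimensional $\bF_\ell$-vector spaces on $A$,
$$H^i(A,\tilde\Phi\otimes\sL)=0\qquad\text{for }i<g-\delta-d+r.$$
\end{prop}
\begin{proof}
We use descending induction on $r$. If $r=d+1$, then $\Phi=0$. Let $r\leq d$ and put $m=g-\delta-d+r$, so that $m\leq g-\delta$. Define a coefficient system $\Psi$ by letting $\Psi(R)$ be the quotient of $\bF_\ell[\Surj(R,\underline r)]\otimes\Phi(\underline r)$ by the relations
$$\sigma u\otimes x=u\otimes\sigma^*x,\qquad\sigma\in\Sigma_r.$$
The morphism $\Psi\to\Phi$ given by $u\otimes x\mapsto u^*x$ is an isomorphism on sets with at most $r$ elements. So the induction hypothesis applies to its kernel $K$ and its cokernel $Q$:
\begin{equation}\label{e-KQ}
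H^i(A,\tilde K\otimes\sL)=H^i(A,\tilde Q\otimes\sL)=0\qquad\text{for }i\leq m.
\end{equation}

Let $h:J_r\to A$ be the projection, and let $\sW$ be the locally constant sheaf on $J_r$ associated with the $\Sigma_r$-torsor $I_r\to J_r$ and the representation $\Phi(\underline r)$. Then $h_!\sW$ is the sheaf of $\Sigma_r$-coinvariants of $f_{r!}\bF_\ell\otimes\Phi(\underline r)$. Its natural map to $\tilde\Psi$ is an isomorphism by \eqref{e-stalk}. Since $A$ is proper, \eqref{p-J} gives
\begin{equation}\label{e-Psi}
H^i(A,\tilde\Psi\otimes\sL)=H^i_c(J_r,\sW\otimes h^*\sL)=0\qquad\text{for }i<m.
\end{equation}
Let $\sG=\tilde\Psi/\tilde K$. By \eqref{e-KQ} and \eqref{e-Psi}, $H^i(A,\sG\otimes\sL)=0$ for $i<m$. The exact sequence $0\to\sG\to\tilde\Phi\to\tilde Q\to0$ and \eqref{e-KQ} now give the assertion.
\end{proof}

\begin{proof}[Proof of \eqref{t-main}]
The complement of $A_c$ is $U_r$ for $r=d-c+1\geq2$. By the long exact sequences of cohomology, it is enough to show that
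\begin{align*}
H^i(A,\pi_*\pi^*\sL/\sL)&=0\qquad\text{for }i\leq g-\delta-d+1,\\
H^i(A,j_{r!}j_r^*\sL)&=0\qquad\text{for }i\leq g-\delta-c.
\end{align*}
Both sheaves are exact functors of $\sL$, so we may assume that $\sL$ is killed by a prime $\ell$. They are then $(\pi_*\bF_\ell/\bF_\ell)\otimes\sL$ and $j_{r!}\bF_\ell\otimes\sL$. By \eqref{x-systems}, $\pi_*\bF_\ell/\bF_\ell$ comes from a system that vanishes on sets with fewer than $2$ elements, and $j_{r!}\bF_\ell$ from one that vanishes on sets with fewer than $r$ elements. Both statements now follow from \eqref{p-induction}.
\end{proof}

\begin{ex}
The defect cannot be omitted from \eqref{t-main}. Let $p>2$, and let $X'\to A'$ be a double covering of a simple abelian variety of dimension $g'$, branched along a smooth ample divisor $D$. By \eqref{t-main} and Poincar\'e duality, $b_i(X')=b_i(A')$ for $i\neq g'$. The $\ell$-adic Euler characteristic of $X'$ is $(-1)^{g'}D^{g'}\neq0$, so $b_{g'}(X')>b_{g'}(A')$. For any abelian variety $B$, the covering $X'\times B\to A'\times B$ has defect $\dim B$, and its cohomology differs from that of the base in degree $g'=g-\delta$. So point (1) is sharp for $d=2$. We do not know whether it is sharp for every $d$.
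\end{ex}

\subsection{Proof of Corollary \ref{c-simple}}\label{ss-simple}
Suppose that $\delta>0$. As $A$ is simple, there is then an isogeny $B\to A$ with $X\times_AB$ disconnected. Purely inseparable isogenies are universal homeomorphisms, so we may take it to be \'etale, with kernel $G$. The monodromy group $H$ of the $G$-torsor $X\times_AB\to X$ is a proper subgroup, and $\pi$ factors through $B/H\to A$. This is excluded, so $\delta=0$ and point (1) follows.

Point (2) follows from point (1) with $n=p$. Indeed, for a proper $k$-scheme the Artin--Schreier sequence identifies the Frobenius stable part of $H^i(\sO)$ with $H^i(\bF_p)\otimes k$.

For point (4), fix $\ell\neq p$. By point (1), the class $x\in H^2(X,\bQ_\ell(1))$ of a divisor equals $\pi^*y$ for some $y$. Then $y=\pi_*x/\deg\pi$ is the class of a $\bQ$-divisor on $A$. So $\pi^*$ is bijective on rational N\'eron--Severi groups.

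It remains to prove point (3). If $d=1$, then $\pi$ is a universal homeomorphism, so let $2\leq d\leq g$. Connected finite \'etale covers of $A$ are isogenies \cite[\S 18]{Mum70}. Hence the hypothesis on $\pi$ says that $\pi_1(X)\to\pi_1(A)$ is surjective. We have to show that every connected finite \'etale cover $X'\to X$ is pulled back from $A$.

Let $A'\to A$ be the \'etale isogeny corresponding to the image of $\pi_1(X')$, and put $X_1=X\times_AA'$. Then $X'\to X_1$ is \'etale of some degree $m$, and we claim that $m=1$. The coverings $X_1\to A'$ and $X'\to A'$ are surjective on fundamental groups, so both have defect zero.

Let $R\subset A'$ be the set of points with only one preimage in $X_1$. By point (2) of \eqref{t-main} with $c=d-1$, the group $H^1(A',\bF_\ell)\neq0$ injects into $H^1(R,\bF_\ell)$. Hence $\dim R>0$. Choose a smooth projective curve $C$ and a nonconstant morphism $C\to X_1$ with image over $R$. After replacing $C$ by an \'etale cover, $X'\times_{X_1}C$ consists of $m$ copies of $C$. The section $C\to X_1\times_{A'}C$ is surjective, so $X'\times_{A'}C$ has $m$ connected components as well. If $m>1$, then by \eqref{l-rep} the scheme $S^\circ$ of the covering $X'\to A'$ contains a complete curve. This contradicts \eqref{l-complete}. \qed

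\subsection{Proof of Theorem \ref{t-counter}}\label{ss-counter}
Since $A$ has positive $p$-rank, there is a line bundle $P\in\Pic^0(A)$ of order $p$. Fix an isomorphism $P^p\cong\sO_A$ and a smooth ample divisor $D\subset A$. We will construct a covering such that $P$ becomes trivial on the scheme $\pi^{-1}(D)$. It is cut out by hypersurfaces in an auxiliary variety whose bad locus has large codimension, following the method of \cite{KV04}.

\noindent{\bf Step 1.} \emph{The auxiliary variety $Y$.}

Work on an affine open subset of $A$ on which $P$ has a generator $\varepsilon$ and $D$ has an equation $s$. Let $t$ be the unit corresponding to $\varepsilon^p$. Replacing $\varepsilon$ by $c\varepsilon$ replaces $t$ by $c^pt$, so the forms $dt/t$ glue to a global $1$-form. If this form were zero, we could normalize $\varepsilon$ locally, in a unique way, so that $t=1$, and $P$ would be trivial. A nonzero global $1$-form on $A$ has no zeros. Hence $dt$ vanishes nowhere.

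Let $x_1,\dots,x_g,y_1,\dots,y_g$ be the local basis of $P^{\oplus g}\oplus\sO_A^{\oplus g}$ given by $\varepsilon$ and $1$. In $\Sym(P^{\oplus g}\oplus\sO_A^{\oplus g})\otimes k(A)$ put
$$w_{ij}=\frac{x_iy_j-x_jy_i}{s},\qquad v_j=\frac{x_j^p-ty_j^p}{s^p}.$$
Other choices of $\varepsilon$ and $s$ multiply these elements by units. So the $x_j,y_j,w_{ij},v_j$ generate a well defined graded $\sO_A$-algebra $\sR$. The projective variety $Y=\Proj_A\sR$ is a $\bP^{2g-1}$-bundle over $A\setminus D$. Let $Z\subset Y$ be the closed set of points over $D$ at which all $y_j$ vanish.

\noindent{\bf Step 2.} \emph{The variety $Y\setminus Z$ is smooth, $\dim Z\leq2g-2$, and the fibers of $Y\to A$ have dimension $2g-1$.}

The identities
$$x_j^p=ty_j^p+s^pv_j,\qquad w_{ij}^p=v_iy_j^p-v_jy_i^p$$
show that all $x_j$ and $w_{ij}$ vanish on $Z$. So the reduced fibers of $Z\to D$ embed in $\Proj k[v_1,\dots,v_g]=\bP^{g-1}$, and $\dim Z\leq2g-2$.

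On the chart $y_1\neq0$ put
$$u=x_1/y_1,\qquad v=v_1/y_1^p,\qquad \eta_j=y_j/y_1,\qquad b_j=w_{j1}/y_1^2,$$
so that $\eta_1=1$ and $b_1=0$. Then
$$x_j/y_1=u\eta_j+sb_j,\qquad w_{ij}/y_1^2=b_i\eta_j-b_j\eta_i,\qquad v_j/y_1^p=v\eta_j^p+b_j^p .$$
Hence the algebra
$$\sO_A[u,v,\eta_2,\dots,\eta_g,b_2,\dots,b_g]/(u^p-t-s^pv)$$
surjects onto the coordinate ring of the chart. This algebra is flat over $\sO_A$, and the surjection is an isomorphism after inverting $s$. So it is an isomorphism. The chart therefore has fibers of dimension $2g-1$. It is smooth over $k$, because the differential $-dt-s^pdv$ of its equation vanishes nowhere. The charts $y_j\neq0$ are treated in the same way.

\noindent{\bf Step 3.} \emph{The pullback of $P$ is trivial on $(Y\setminus Z)\times_AD$.}

This scheme is covered by the charts $y_j\neq0$. The functions $x_j/y_j$ are units on it, since their $p$-th powers equal $t$ modulo $s$. They agree on overlaps, since $x_i/y_i-x_j/y_j=sw_{ij}/(y_iy_j)$. They are multiplied by $c$ when $\varepsilon$ is replaced by $c\varepsilon$. So $\varepsilon\mapsto x_j/y_j$ is a trivialization.

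\noindent{\bf Step 4.} \emph{The covering $X$.}

Embed $Y$ in a projective space, and let $X$ be its intersection with $2g-1$ general hypersurfaces of degree $g$. Containing a given variety of positive dimension imposes at least $g+1$ conditions on such a hypersurface, while $\dim A=g$. So each hypersurface in turn lowers the largest fiber dimension over $A$ by one. By Step 2, $X$ misses $Z$. By Bertini's theorems, $X$ is smooth and irreducible of dimension $g$, and it meets a fixed fiber over $A\setminus D$ transversally. Thus $\pi:X\to A$ is a separable covering.

If $\pi$ factored through a nontrivial isogeny $A'\to A$, this isogeny would be \'etale and $X\times_AA'$ would be disconnected. The scheme $Y'=Y\times_AA'$ is irreducible, since it is \'etale over $Y$ and is a projective bundle over a dense open subset of $A'$. After a Veronese embedding, $X\times_AA'$ is the preimage of a linear subspace of codimension $2g-1<\dim Y'$ under a finite morphism from $Y'$ to a projective space. Such a preimage is connected \cite[Theorem 2.1]{FL81}. So $\pi$ has no such factorization.

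\noindent{\bf Step 5.} \emph{The bundle $E_\pi$ is not ample.}

By Step 3, $H^0(D,(\pi_*\sO_X\otimes P)|_D)\neq0$. On the other hand $H^0(D,P|_D)=0$, because $H^0(A,P)=0$ and, as $g\geq2$, also $H^1(A,P(-D))=0$ \cite[\S 16]{Mum70}. It follows that $H^0(D,(E_\pi^\vee\otimes P)|_D)\neq0$. So there is a nonzero homomorphism $E_\pi|_D\to P|_D$. On a general complete intersection curve in $D$, its image is a quotient line bundle of $E_\pi$ of degree at most zero. \qed

\end{document}
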